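\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}

\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\Real}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\begin{document}

\title[Triviality of flat bands]
{Topological triviality of flat bands of Harper operators in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider Harper operators, and more generally self-adjoint operators of
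bounded propagation, on a discrete set of bounded density in the plane. No
periodicity or ergodicity is assumed. We prove that the eigenprojection of an
isolated eigenvalue has Chern number zero, and that its Kane--Mele index
vanishes in the presence of time reversal symmetry. The same holds for every
sufficiently narrow band. For the Chern number, the flat case was known for
periodic operators and for operators with finite spectrum. The proof shows that
a non-trivial projection with exponentially decaying matrix has rank at least
$cR\sqrt{\log R}$ across a circle of radius $R$. This also removes the
hypothesis of translation invariance from the planar case of the theorem of
Dubail and Read on free fermion tensor network states.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{CMST} Chen, Mazaheri, Seidel and Tang considered whether a lattice
operator can reproduce the two characteristic features of a Landau level: that
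it consists of a single isolated eigenvalue, and that it carries a non-zero
Hall conductance, or Chern number. Kapit and Mueller \cite{KM} had constructed
such a \emph{flat Chern band} using hopping terms of Gaussian decay. The result
of \cite{CMST} is that none exists when the operator is periodic and has bounded
propagation. Dubail and Read \cite{DR} proved a companion statement for
translation invariant free fermion tensor network states, and Read \cite{Re}
treated all dimensions and symmetry classes. These proofs pass by Fourier
transform to modules over a Laurent polynomial ring, and so they do not apply to
disordered or aperiodic systems.

Without periodicity, the results known to us require the projection itself to be
strictly local. Sathe and Roy \cite{SR} showed that the Chern numbers vanish
when \emph{all} bands are flat, in which case the eigenprojections are
polynomials in the operator. The theorem of Kapustin and Fidkowski \cite{KF} on
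interacting systems requires commuting local projections. The projection onto a
single flat band generally has exponential tails, and as far as we know it has
remained open whether disorder can make it topologically non-trivial.

We show here that it cannot. The starting point is the argument, modelled on
one of Elek \cite{El}, by which Mathai, Schick and Yates \cite{MSY} approximate
the jumps of the spectral density function of a Harper operator. They restrict
$A-\lambda$ to the interior of a finite region, and observe that the kernel and
the image of this restriction together fill the region up to its boundary.
Applied to a disc of radius $R$, their count shows that an eigenprojection
couples the disc to its complement with rank $O(R)$. We prove that a non-trivial
projection needs a larger rank. The second step combines the flux insertion of
Laughlin \cite{La}, in the index form of \cite{ASS}, with a length--area
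inequality. Complex values of the flux were used in \cite{KF}, and our
inequality is an analytic counterpart of the bound of Passare and Rullg\aa rd
\cite{PR} for the area of an amoeba.

Throughout, $X$ is a countable set of vertices, each of which has a position in
the plane $\bbC$. Expressions such as $\abs{x}$ and $\abs{x-y}$ refer to
positions. Several vertices may share a position, which allows for spin and
orbitals, but every closed disc of radius $1$ contains at most $m$ vertices. We
write $\chi_S$ for the projection of $l^2(X)$ onto $l^2(S)$, and set
\[
  \Lambda_R=\{x\in X:\abs{x}\le R\},\qquad \Omega_R=X\setminus\Lambda_R.
\]
An orthogonal projection $P$ on $l^2(X)$ is \emph{exponentially local} if, for
some $K,\gamma>0$,
\begin{equation}\label{e:local}
  \abs{P_{xy}}\le Ke^{-\gamma\abs{x-y}}\qquad\forall x,y\in X.
\end{equation}
Such a projection is \emph{trivial} if its Chern number vanishes and if, in
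case it is time reversal invariant, its Kane--Mele index vanishes too. The
definitions are recalled in Section \ref{s:bp}, and the following results are
proved in Section \ref{s:proof}.

\begin{theorem}[Flat band theorem]\label{t:flat}
Let $A$ be a bounded self-adjoint operator on $l^2(X)$ with propagation bounded
by $r$.
\begin{enumerate}
\item If $\lambda$ is an isolated point of $\spec A$, then the projection onto
$\ker(A-\lambda)$ is trivial. The same holds for any eigenvalue whose
eigenprojection is exponentially local.
\item For every $M$ there is an $\epsilon>0$, depending only on $m$, $r$ and
$M$, with the following property. If $\lambda\in\bbR$ and $g>0$ satisfy
$\norm{A-\lambda}\le Mg$ and
\[
  \spec A\cap(\lambda-g,\lambda+g)\subset[\lambda-\epsilon g,\lambda+\epsilon g],
\]
then the spectral projection of $A$ for $(\lambda-g,\lambda+g)$ is trivial.
\end{enumerate}
\end{theorem}

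Part (2) bounds the width of a topological band from below. For periodic
operators the bound is uniform in the period. Both parts rest on an estimate in
which no operator $A$ appears.

\begin{theorem}[Boundary rank theorem]\label{t:rank}
There are constants $c,R_0>0$, depending only on $m$, $K$ and $\gamma$, such
that the following holds. If $P$ is a non-trivial orthogonal projection
satisfying \eqref{e:local}, then for every $R\ge R_0$ the operator
\[
  B_R=\chi_{\Omega_R}P\chi_{\Lambda_R}
\]
has at least $cR\sqrt{\log R}$ singular values greater than $e^{-\gamma R}$.
\end{theorem}

\begin{corollary}\label{c:tn}
Let $P$ be a non-trivial exponentially local projection.
\begin{enumerate}
\item The range of $P$ is not the closed span of a family of vectors whose
supports have uniformly bounded diameter.
\item In the gauge invariant quasi-free fermion state with two-point function
$P$, the reduced density matrix of $\Lambda_R$ has rank at least
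$2^{cR\sqrt{\log R}}$ for $R\ge R_0$. In particular, this state is not given by
a tensor network of bounded bond dimension in which $O(R)$ bonds leave
$\Lambda_R$.
\end{enumerate}
\end{corollary}

By the example of \cite{KM}, bounded propagation cannot be weakened to Gaussian
decay in Theorem \ref{t:flat}. The chiral states of \cite{DR}, whose
correlations decay as a power, show that a decay hypothesis is needed in
Corollary \ref{c:tn}. We do not claim that the factor $\sqrt{\log R}$ is
optimal, and we do not treat higher dimensions or interacting systems.

\section{Spectral projections of operators of bounded propagation}
\label{s:bp}

An operator $A$ on $l^2(X)$ has \emph{propagation bounded by $r$} if $A_{xy}=0$
whenever $\abs{x-y}>r$. The basic example comes from a graph on $X$ whose edges
have length at most $r$, together with a $U(1)$-valued function $\sigma$ on its
oriented edges such that $\sigma(y,x)=\overline{\sigma(x,y)}$. The Harper
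operator and the discrete magnetic Laplacian of Sunada \cite{Su} are
\[
  (H_\sigma f)(x)=\sum_{y\sim x}\sigma(x,y)f(y),\qquad
  \Delta_\sigma=\deg{}-H_\sigma .
\]
The graph may be a lattice, a quasicrystal or a percolation cluster. We impose
no invariance on $\sigma$, and any bounded real potential may be added.

Let $U$ be the unitary operator of multiplication by $x/\abs{x}$, taken to be
$1$ at the origin. A \emph{time reversal} is an antiunitary operator $\Theta$
with $\Theta^2=-1$ that commutes with every bounded real function of position.
Thus $\Theta U^*\Theta^{-1}=U$. If $P$ is exponentially local then $[P,U]$ is
compact (see Lemma \ref{l:flux}), and hence
\[
  G_P=PUP+1-P
\]
is a Fredholm operator.

\begin{definition}
The \emph{Chern number} of an exponentially local projection $P$ is
$\Ch(P)=\ind G_P$. If $P$ commutes with a time reversal, its \emph{Kane--Mele
index} is $\dim\ker G_P$ modulo $2$. The projection is \emph{non-trivial} if
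$\Ch(P)\ne0$, or if it commutes with a time reversal and has Kane--Mele index
$1$. Otherwise it is \emph{trivial}.
\end{definition}

Up to the choice of sign and units, $\Ch(P)$ is the Hall conductance
\cite{ASS,BES}. The second index was defined in this form in \cite{SB}, where
one also finds the following theorem. It applies to $G_P$ when $P$ commutes with
$\Theta$.

\begin{theorem}[\cite{SB}]\label{t:mod2}
Let $\Theta$ be antiunitary with $\Theta^2=-1$. Let $G$ and $G'$ be Fredholm
operators with $\Theta G^*\Theta^{-1}=G$ and $\Theta G'^*\Theta^{-1}=G'$. If
$G-G'$ is compact, then $\dim\ker G\equiv\dim\ker G'$ modulo $2$.
\end{theorem}

Spectral projections of isolated bands are exponentially local, by the argument
of Combes and Thomas \cite{CT}. We include it in order to keep track of the
constants.

\begin{lemma}\label{l:ct}
Let $A$ be self-adjoint with propagation bounded by $r$. Suppose that
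$\norm{A}\le M$ and $\spec A\cap(-1,1)\subset[-\frac14,\frac14]$. Then the
spectral projection $P$ for $(-1,1)$ satisfies \eqref{e:local} with $K=4$ and
with $\gamma$ depending only on $m$, $r$ and $M$.
\end{lemma}

\begin{proof}
Fix $x_0,y\in X$, and put $h(x)=\min(\abs{x-y},\abs{x_0-y})$ and
$A'=e^{\gamma h}Ae^{-\gamma h}$. The entries of $A'-A$ are bounded by
$M(e^{\gamma r}-1)$, and the number of non-zero entries in a row or column is
bounded in terms of $m$ and $r$. Choose $\gamma$ so small that
$\norm{A'-A}\le\frac18$. On the circle $\abs{z}=\frac12$ we have
$\norm{(A-z)^{-1}}\le4$, and so $\norm{(A'-z)^{-1}}\le8$. Integration over this
circle gives $\norm{e^{\gamma h}Pe^{-\gamma h}}\le4$, whence
$\abs{P_{x_0y}}\le4e^{-\gamma\abs{x_0-y}}$.
\end{proof}

The bound on the density of $X$ gives a constant $C_0=C_0(m,r)$ with
\begin{equation}\label{e:layer}
  \#\{x\in X:R-r\le\abs{x}\le R+r\}\le C_0R\qquad\forall R\ge1.
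\end{equation}
Part (1) of the next lemma is the count of \cite{MSY}, read as a statement about
$B_R$. Part (2) is an approximate version of it.

\begin{lemma}\label{l:count}
Let $A$ be bounded and self-adjoint with propagation bounded by $r$, and let
$R\ge1$.
\begin{enumerate}
\item If $P$ is the projection onto $\ker A$, then $\rank B_R\le C_0R$.
\item Suppose that $\spec A\cap(-1,1)\subset[-\epsilon,\epsilon]$ with
$0<\epsilon\le\frac1{16}$, and let $P$ be the spectral projection for $(-1,1)$.
Then at most $C_0R$ singular values of $B_R$ exceed $2\sqrt\epsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y=\Lambda_{R-r}$. By bounded propagation, $A$ restricts to a map
$A_Y\colon l^2(Y)\to l^2(\Lambda_R)$, and $\#\Lambda_R-\#Y\le C_0R$.

(1) The projection $P$ is the identity on the kernel of $A_Y$ and is zero on its
image. These are therefore orthogonal subspaces of $l^2(\Lambda_R)$ on which
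$B_R$ vanishes, and their dimensions add up to $\#Y$.

(2) Write $l^2(Y)=W_-\oplus W_+$, where $W_-$ and $W_+$ are the spectral
subspaces of $A_Y^*A_Y$ for $[0,\epsilon]$ and $(\epsilon,\infty)$. For
$f\in W_-$, and for $h=Af'$ with $f'\in W_+$, we have
\[
  \norm{(1-P)f}\le\norm{Af}\le\sqrt\epsilon\,\norm{f},\qquad
  \norm{Ph}\le\epsilon\norm{f'}\le\sqrt\epsilon\,\norm{h}.
\]
Hence $\abs{\langle f,h\rangle}\le2\sqrt\epsilon\,\norm{f}\norm{h}
\le\frac12\norm{f}\norm{h}$, which implies $\norm{f}+\norm{h}\le2\norm{f+h}$.
As $A$ is injective on $W_+$, the subspace $W_-+AW_+$ of $l^2(\Lambda_R)$ has
dimension $\#Y$. Since $B_Rf=-\chi_{\Omega_R}(1-P)f$, on this subspace
\[
  \norm{B_R(f+h)}\le\sqrt\epsilon\,(\norm{f}+\norm{h})
  \le2\sqrt\epsilon\,\norm{f+h}.
\]
The min-max principle completes the proof.
\end{proof}

\section{The boundary rank and flat band results}
\label{s:proof}

To prove Theorem \ref{t:rank} we remove the disc $\Lambda_R$ and thread a
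complex magnetic flux $\alpha$ through the hole. This produces a Fredholm
determinant $F(t,\alpha)$ whose growth is controlled by the singular values of
$B_R$. If $P$ is non-trivial, $F$ must have zeros for all values of $\abs{t}$
and $\Imag\alpha$ in a large range.

We begin with a lemma in complex analysis which compares these two properties.

\begin{lemma}\label{l:area}
Let $\rho\ge2$, $L\ge8$ and $N>0$. Let $F(t,\alpha)$ be holomorphic for
$t\in\bbC$ and $\abs{\Imag\alpha}<\rho$, with $F(0,\alpha)=1$ and
$F(t,\alpha+1)=F(t,\alpha)$. Suppose that
\begin{enumerate}
\item[(a)] $\log\abs{F(t,\alpha)}\le Ns$ whenever $\abs{t}=e^s$ and
$1\le s\le L$;
\item[(b)] for all $s\in[2,L]$ and $b\in(-\rho,\rho)$, the function $F$ has a
zero with $\abs{t}=e^s$ and $\Imag\alpha=b$.
\end{enumerate}
Then
\[
  N\ge\frac{\rho}{40}\sqrt{\log_2L-3}.
\]
\end{lemma}

\begin{proof}
The zero set of $F$ is a complex curve. It has at most countably many singular
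points, and its regular points form a Riemann surface. Put
$J=\lfloor\log_2L\rfloor-2$. For $S=2,4,\dots,2^J$, let $\Sigma_S$ be the open
part of this surface on which
\[
  S<\log\abs{t}<2S,\qquad\abs{\alpha}<\rho/2.
\]
Note that $2S\le L/2$. Using primes for derivatives in a local holomorphic
coordinate, and integrating against area in that coordinate, define
\[
  I_S=\int_{\Sigma_S}\abs{t'/t}^2,\qquad
  \tilde I_S=\int_{\Sigma_S}\abs{\alpha'}^2.
\]
These do not depend on the coordinates. We apply the area formula to three maps
from $\Sigma_S$ to flat surfaces. It states that the integral of the absolute
value of the Jacobian equals the integral of the number of preimages.

The first map is $(\log\abs{t},\Imag\alpha)$, whose Jacobian is at most
$\abs{t'/t}\abs{\alpha'}$ in absolute value. Let $S<s<2S$ and $\abs{b}<\rho/4$.
By (b) and periodicity, there are at least $\lfloor\rho/2\rfloor\ge\rho/4$ zeros
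with $\abs{t}=e^s$, $\Imag\alpha=b$ and $\abs{\Real\alpha}\le\rho/4$. For all but
countably many $(s,b)$, they all lie in $\Sigma_S$. The Cauchy--Schwarz
inequality therefore gives
\begin{equation}\label{e:cs}
  I_S\tilde I_S\ge\Bigl(\frac{\rho^2S}{8}\Bigr)^2.
\end{equation}

The second map is $\log t\in\bbC/2\pi i\bbZ$, with Jacobian $\abs{t'/t}^2$. Let
$\abs{t}=e^s$ with $S<s<2S$ and $F(t,0)\ne0$. By (a) and Jensen's formula on the
disc $\abs{\alpha}<\rho$, the number of zeros of $F(t,\cdot)$ with
$\abs{\alpha}<\rho/2$ is at most
\[
  \frac{Ns-\log\abs{F(t,0)}}{\log2}.
\]
The mean of $\log\abs{F(t,0)}$ over the circle $\abs{t}=e^s$ is at least
$\log\abs{F(0,0)}=0$. Hence
\[
  I_S\le\int_S^{2S}\frac{2\pi Ns}{\log2}\,ds\le14NS^2,
\]
and it follows from \eqref{e:cs} that
\begin{equation}\label{e:each}
  \tilde I_S\ge\frac{\rho^4}{896N}\qquad\text{for each of the $J$ values of $S$}.
\end{equation}

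The third map is $\alpha$, with Jacobian $\abs{\alpha'}^2$. For fixed $\alpha$,
Jensen's formula on the disc $\abs{t}\le e^L$ shows that $F(\cdot,\alpha)$ has at
most $NL/(L/2)=2N$ zeros with $\abs{t}\le e^{L/2}$. As the sets $\Sigma_S$ are
disjoint,
\[
  \sum_S\tilde I_S\le2N\cdot\frac{\pi\rho^2}{4}.
\]
Comparison with \eqref{e:each} yields $N^2\ge J\rho^2/(448\pi)$, which implies
the claim.
\end{proof}

Now fix an orthogonal projection $P$ satisfying \eqref{e:local} and a radius
$R\ge1$. We drop the subscript from $\Lambda_R$, $\Omega_R$ and $B_R$, and put
\[
  \rho=\gamma R/\pi.
\]
The letter $C$ denotes constants depending only on $m$, $K$ and $\gamma$.

For $x,y\in\Omega$, define the angle $\theta(x,y)\in(-\pi,\pi]$ by
$e^{i\theta(x,y)}=U(x)\overline{U(y)}$. From
$\abs{x-y}^2\ge4\abs{x}\abs{y}\sin^2(\theta(x,y)/2)$ we obtain
\begin{equation}\label{e:angle}
  \abs{\theta(x,y)}\le\frac{\pi\abs{x-y}}{2\sqrt{\abs{x}\abs{y}}},
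  \qquad\text{so}\qquad
  e^{\abs{\Imag\alpha}\abs{\theta(x,y)}}\le e^{\gamma\abs{x-y}/2}
  \quad\text{if }\abs{\Imag\alpha}<\rho.
\end{equation}
For $\alpha$ in this strip, define the operator $T(\alpha)$ on $l^2(X)$ by
\[
  T(\alpha)_{xy}=
  \begin{cases}
    e^{i\alpha\theta(x,y)}P_{xy}&\text{if }x,y\in\Omega,\\
    0&\text{otherwise,}
  \end{cases}
\]
and let
\[
  D(\alpha)=T(\alpha)-T(\alpha)^2.
\]

\begin{lemma}\label{l:flux}
In the strip $\abs{\Imag\alpha}<\rho$, the family $T(\alpha)$ is holomorphic,
$\norm{T(\alpha)}\le C$, and $T(\alpha)-P$ is compact. Moreover
\[
  T(\alpha+1)=UT(\alpha)U^*,\qquad
  \Theta T(\alpha)\Theta^{-1}=T(-\overline\alpha),
\]
where the second identity holds for any time reversal $\Theta$ commuting with
$P$. In particular, $[P,U]$ is compact.
\end{lemma}

\begin{proof}
By \eqref{e:angle}, $\abs{T(\alpha)_{xy}}\le Ke^{-\gamma\abs{x-y}/2}$, and the
Schur test bounds the norm. A bounded family of operators with holomorphic
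entries is holomorphic. The two identities follow from the definition, since
$\Theta$ conjugates functions of position.

The inequality $\abs{e^z-1}\le\abs{z}e^{\abs{\Real z}}$ and \eqref{e:angle} bound
the $(x,y)$ entry of $T(\alpha)-T(0)$ by
\[
  C\abs{\alpha}\,\abs{x}^{-1/2}\abs{x-y}\,e^{-\gamma\abs{x-y}/2}.
\]
The rows with $\abs{x}>R'$ thus form an operator whose norm tends to $0$ as
$R'\to\infty$. There are finitely many other rows, so $T(\alpha)-T(0)$ is
compact. Finally $T(0)-P$ has finite rank, and taking $\alpha=1$ shows that
$UPU^*-P$ is compact.
\end{proof}

The operator $T(\alpha)$ fails to be idempotent for two reasons: the disc has
been removed, and a path can wind around the hole. The first effect is measured
by $B$, and the second is exponentially small.

\begin{lemma}\label{l:split}
Let $n$ be the number of singular values of $B$ greater than $e^{-\gamma R}$.
For $\abs{\Imag\alpha}<\rho$, the operator $D(\alpha)$ is the sum of an operator
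of rank at most $12n$ and an operator of trace norm at most $Ce^{-\gamma R/8}$.
\end{lemma}

\begin{proof}
Since $P^2=P$ and $BB^*=\chi_\Omega P\chi_\Lambda P\chi_\Omega$, we have for
$x,y\in\Omega$
\begin{equation}\label{e:D}
\begin{aligned}
  D(\alpha)_{xy}={}&e^{i\alpha\theta(x,y)}(BB^*)_{xy}\\
  &+\sum_{w\in\Omega}P_{xw}P_{wy}
  \bigl(e^{i\alpha\theta(x,y)}-e^{i\alpha(\theta(x,w)+\theta(w,y))}\bigr).
\end{aligned}
\end{equation}
All other entries vanish. For a triple of vertices $(x,w,y)$ put
$\ell=\abs{x-w}+\abs{w-y}$, and call the triple \emph{long} if
$\ell\ge\max(R,\abs{w})$. Then
\begin{equation}\label{e:long}
  \sum_{\text{long}}e^{-\gamma\ell/2}
  \le e^{-\gamma R/8}\sum_{w}e^{-\gamma\abs{w}/8}
  \Bigl(\sum_xe^{-\gamma\abs{x-w}/4}\Bigr)^2
  \le Ce^{-\gamma R/8}.
\end{equation}
We shall use that the trace norm of a matrix is at most the sum of the absolute
values of its entries.

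Each term of the sum in \eqref{e:D} is at most $2K^2e^{-\gamma\ell/2}$ in
absolute value, by \eqref{e:angle}. It vanishes if
$\abs{\theta(x,w)}+\abs{\theta(w,y)}<\pi$, because then
$\theta(x,w)+\theta(w,y)=\theta(x,y)$. In the remaining case one of the two
angles is at least $\pi/2$ in absolute value. The corresponding distance is then
at least $\abs{w}>R$, so the triple is long. By \eqref{e:long}, the sum in
\eqref{e:D} defines an operator of trace norm at most $Ce^{-\gamma R/8}$.

To treat the first term of \eqref{e:D}, divide $\Omega$ into four half-open
quadrants $\Omega_1,\dots,\Omega_4$, and the matrix accordingly into sixteen
blocks. If $x$ and $y$ lie in opposite quadrants, then $\abs{x-y}\ge R$, and
$(x,w,y)$ is long for every $w\in\Lambda$. Since
\[
  \abs{e^{i\alpha\theta(x,y)}(BB^*)_{xy}}
  \le\sum_{w\in\Lambda}K^2e^{-\gamma\ell/2},
\]
these four blocks also have trace norm at most $Ce^{-\gamma R/8}$.

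For each of the other twelve blocks $(j,k)$, the set $\Omega_j\cup\Omega_k$ lies
in a half-open sector of opening $\pi$. On this sector
$\theta(x,y)=\phi(x)-\phi(y)$, where the angular coordinate $\phi$ takes values
in $[0,\pi)$. The block is therefore
\[
  (e^{i\alpha\phi}\chi_{\Omega_j})\,BB^*\,(\chi_{\Omega_k}e^{-i\alpha\phi}),
\]
and the norms of the two outer factors have product at most
$e^{\pi\rho}=e^{\gamma R}$. As $\rank B\le\#\Lambda\le CR^2$, the operator $BB^*$
is the sum of an operator of rank $n$ and one of trace norm at most
$CR^2e^{-2\gamma R}$. So the block is the sum of an operator of rank at most $n$
and one of trace norm at most $CR^2e^{-\gamma R}\le Ce^{-\gamma R/8}$.
\end{proof}

The topology of $P$ enters through the next lemma. For real flux it is a form of
Laughlin's argument. We need it on every horizontal line of the strip.

\begin{lemma}\label{l:top}
Suppose that $P$ is non-trivial. Then for all $\kappa\in(0,\frac14)$ and
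$b\in(-\rho,\rho)$ there is an $a\in\bbR$ such that $D(a+ib)$ has an eigenvalue
of modulus $\kappa$.
\end{lemma}

\begin{proof}
Assume that there is no such $a$. The operators $D(a+ib)$ are compact, so their
spectra avoid the circle of radius $\kappa$. By the spectral mapping theorem,
the spectra of the $T(a+ib)$ avoid the set $\abs{z(1-z)}=\kappa$. Since
$\kappa<\frac14$, this set consists of two ovals, one enclosing $0$ but not $1$,
and the other enclosing $1$ but not $0$. Both are symmetric in the real axis.
Integrating over the second oval, define the Riesz idempotent $\Pi(a)$ and the
orthogonal projection $Q(a)$ onto its range by
\[
  \Pi(a)=\frac1{2\pi i}\oint\bigl(z-T(a+ib)\bigr)^{-1}dz,\qquad
  Q(a)=\Pi(a)\bigl(1+\Pi(a)-\Pi(a)^*\bigr)^{-1}.
\]
Both are norm continuous in $a$. Modulo compact operators $T(a+ib)$ equals $P$,
and hence so do $\Pi(a)$ and $Q(a)$. Lemma \ref{l:flux} also gives
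\[
  Q(a+1)=UQ(a)U^*,\qquad\Theta Q(a)\Theta^{-1}=Q(-a),
\]
the latter if $P$ commutes with a time reversal $\Theta$.

Two orthogonal projections $Q,Q'$ with $\norm{Q-Q'}<1$ are conjugate by the
unitary
\[
  \bigl(Q'Q+(1-Q')(1-Q)\bigr)\bigl(1-(Q-Q')^2\bigr)^{-1/2},
\]
which differs from $1$ by a compact operator if $Q-Q'$ is compact. Subdividing
$[-\frac12,\frac12]$, we obtain unitaries $W_\pm$ such that $W_\pm-1$ is compact
and
\[
  Q(\pm\tfrac12)=W_\pm Q(0)W_\pm^*.
\]
In the presence of $\Theta$ we may take $W_-=\Theta W_+\Theta^{-1}$.

Put $V=W_+^*UW_-$. This unitary commutes with $Q(0)$, because
$UQ(-\frac12)U^*=Q(\frac12)$, and $V-U$ is compact. Therefore
\[
  G=Q(0)VQ(0)+1-Q(0)
\]
is unitary and $G-G_P$ is compact, so that $\Ch(P)=0$. In the presence of
$\Theta$ we have $\Theta W_-\Theta^{-1}=W_+$, and thus
\[
  \Theta V^*\Theta^{-1}=\Theta W_-^*U^*W_+\Theta^{-1}=W_+^*UW_-=V.
\]
As $\Theta$ commutes with $Q(0)$, it follows that $\Theta G^*\Theta^{-1}=G$. By
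Theorem \ref{t:mod2} the Kane--Mele index vanishes as well. So $P$ is trivial,
contrary to hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:rank}]
Let $n$ be as in Lemma \ref{l:split}, put $L=\gamma R/8$, and take $R$ so large
that $L\ge8$. Then also $\rho\ge2$. By Lemmas \ref{l:flux} and \ref{l:split},
the trace norm of $D(\alpha)$ is bounded on the strip $\abs{\Imag\alpha}<\rho$.
Define
\[
  F(t,\alpha)=\det\bigl(1-tD(\alpha)\bigr).
\]
This function is holomorphic, being a locally bounded pointwise limit of the
determinants of finite sections. Clearly $F(0,\alpha)=1$, and
$F(t,\alpha+1)=F(t,\alpha)$ because $D(\alpha+1)=UD(\alpha)U^*$.

Let $\sigma_1\ge\sigma_2\ge\cdots$ be the singular values of $D(\alpha)$. We have
$\sigma_1\le C$ by Lemma \ref{l:flux}, and $\sum_{k>12n}\sigma_k\le Ce^{-L}$ by
Lemma \ref{l:split}. The standard inequality
$\abs{F(t,\alpha)}\le\prod_k(1+\abs{t}\sigma_k)$ (see \cite[Chapter 3]{Si}) gives,
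for $\abs{t}=e^s$ with $1\le s\le L$,
\[
  \log\abs{F(t,\alpha)}\le12n\log(1+Ce^s)+Ce^{s-L}\le C_1(n+1)s,
\]
where $C_1$ depends only on $m$, $K$ and $\gamma$. This is condition (a) of Lemma
\ref{l:area} with $N=C_1(n+1)$.

The function $F$ vanishes at $(t,\alpha)$ exactly when $1/t$ is an eigenvalue of
$D(\alpha)$. Since $e^{-2}<\frac14$, condition (b) follows from Lemma
\ref{l:top}. We conclude that
\[
  C_1(n+1)\ge\frac{\gamma R}{40\pi}\sqrt{\log_2(\gamma R/8)-3},
\]
and so $n\ge cR\sqrt{\log R}$ for $R\ge R_0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:tn}]
(1) Suppose that the range of $P$ is the closed span of vectors whose supports
have diameter at most $r$. Let $P_0$ be the projection onto the closed span of
those vectors of the family which are supported in $\Lambda_R$ or in $\Omega_R$.
Then $P_0\le P$, and $P_0$ commutes with $\chi_{\Lambda_R}$. The remaining
vectors are supported in the layer \eqref{e:layer}, so $\rank(P-P_0)\le C_0R$.
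Hence $B_R=\chi_{\Omega_R}(P-P_0)\chi_{\Lambda_R}$ has rank at most $C_0R$. For
large $R$ this contradicts Theorem \ref{t:rank}.

(2) Let $Z$ be the compression of $P$ to $l^2(\Lambda_R)$. In an eigenbasis of
$Z$, the reduced density matrix is a tensor product of two-level states whose
occupation probabilities are the eigenvalues of $Z$ (see \cite{Pe}). Its rank is
$2^k$, where $k$ is the number of these eigenvalues in $(0,1)$. As
$Z-Z^2=B_R^*B_R$, we have $k=\rank B_R$, and Theorem \ref{t:rank} applies. For a
tensor network state, the rank of the reduced density matrix is at most the
product of the dimensions of the bonds leaving $\Lambda_R$. This is $e^{O(R)}$,
and such a bound persists in infinite volume limits.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:flat}]
Replacing $A$ by $A-\lambda$, we may assume that $\lambda=0$.

(1) If $0$ is isolated in $\spec A$, the eigenprojection is exponentially local
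by Lemma \ref{l:ct}, applied to a multiple of $A$. In either case Lemma
\ref{l:count}(1) gives $\rank B_R\le C_0R$ for all $R\ge1$. By Theorem
\ref{t:rank} the projection is trivial.

(2) Rescale so that $g=1$. Let $K$ and $\gamma$ be given by Lemma \ref{l:ct}, and
then $c$ and $R_0$ by Theorem \ref{t:rank}. Choose $R\ge\max(R_0,1)$ with
$c\sqrt{\log R}>C_0$, and put
\[
  \epsilon=\tfrac1{16}e^{-2\gamma R}.
\]
All these choices depend only on $m$, $r$ and $M$. By Lemma \ref{l:count}(2), at
most $C_0R<cR\sqrt{\log R}$ singular values of $B_R$ exceed $e^{-\gamma R}$.
Theorem \ref{t:rank} shows again that the projection is trivial.
\end{proof}

\begin{thebibliography}{CMST}

\bibitem[ASS]{ASS} J.~E.~Avron, R.~Seiler and B.~Simon, Charge deficiency,
charge transport and comparison of dimensions, \textit{Comm. Math. Phys.}
\textbf{159} (1994), 399--422.

\bibitem[BES]{BES} J.~Bellissard, A.~van Elst and H.~Schulz-Baldes, The
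noncommutative geometry of the quantum Hall effect, \textit{J. Math. Phys.}
\textbf{35} (1994), 5373--5451.

\bibitem[CMST]{CMST} L.~Chen, T.~Mazaheri, A.~Seidel and X.~Tang, The
impossibility of exactly flat non-trivial Chern bands in strictly local periodic
tight binding models, \textit{J. Phys. A} \textbf{47} (2014), 152001.

\bibitem[CT]{CT} J.-M.~Combes and L.~Thomas, Asymptotic behaviour of
eigenfunctions for multiparticle Schr\"odinger operators, \textit{Comm. Math.
Phys.} \textbf{34} (1973), 251--270.

\bibitem[DR]{DR} J.~Dubail and N.~Read, Tensor network trial states for chiral
topological phases in two dimensions and a no-go theorem in any dimension,
\textit{Phys. Rev. B} \textbf{92} (2015), 205307.

\bibitem[El]{El} G.~Elek, On the analytic zero divisor conjecture of Linnell,
\textit{Bull. London Math. Soc.} \textbf{35} (2003), 236--238.

\bibitem[KF]{KF} A.~Kapustin and L.~Fidkowski, Local commuting projector
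Hamiltonians and the quantum Hall effect, \textit{Comm. Math. Phys.}
\textbf{373} (2020), 763--769.

\bibitem[KM]{KM} E.~Kapit and E.~Mueller, Exact parent Hamiltonian for the
quantum Hall states in a lattice, \textit{Phys. Rev. Lett.} \textbf{105} (2010),
215303.

\bibitem[La]{La} R.~B.~Laughlin, Quantized Hall conductivity in two dimensions,
\textit{Phys. Rev. B} \textbf{23} (1981), 5632--5633.

\bibitem[MSY]{MSY} V.~Mathai, T.~Schick and S.~Yates, Approximating spectral
invariants of Harper operators on graphs II, \textit{Proc. Amer. Math. Soc.}
\textbf{131} (2003), 1917--1923.

\bibitem[Pe]{Pe} I.~Peschel, Calculation of reduced density matrices from
correlation functions, \textit{J. Phys. A} \textbf{36} (2003), L205--L208.

\bibitem[PR]{PR} M.~Passare and H.~Rullg\aa rd, Amoebas, Monge--Amp\`ere
measures, and triangulations of the Newton polytope, \textit{Duke Math. J.}
\textbf{121} (2004), 481--507.

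\bibitem[Re]{Re} N.~Read, Compactly supported Wannier functions and algebraic
$K$-theory, \textit{Phys. Rev. B} \textbf{95} (2017), 115309.

\bibitem[SB]{SB} H.~Schulz-Baldes, $\bbZ_2$-indices and factorization properties
of odd symmetric Fredholm operators, \textit{Doc. Math.} \textbf{20} (2015),
1481--1500.

\bibitem[Si]{Si} B.~Simon, \textit{Trace ideals and their applications}, second
edition, Amer. Math. Soc., Providence, 2005.

\bibitem[SR]{SR} P.~Sathe and R.~Roy, Topological triviality of flat
Hamiltonians, arXiv preprint, 2023.

\bibitem[Su]{Su} T.~Sunada, A discrete analogue of periodic magnetic
Schr\"odinger operators, \textit{Contemp. Math.} \textbf{173} (1994), 283--299.

\end{thebibliography}
\end{document}
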